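\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}
\DeclareMathOperator*{\slim}{s-lim}

\title[The canonical shift and the flow of weights]
{The canonical shift and the flow of weights for Cuntz-Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 46L30; Secondary 37A55}
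\keywords{KMS states, Cuntz-Pimsner algebras, canonical shift, flow of weights, tail boundary}

\begin{document}

\begin{abstract}
We give a short proof of Izumi's theorem that the flow of weights attached to an infinite type KMS state
on a Cuntz-Pimsner algebra is computed by the tail boundary of a Markov operator.
The proof uses no traces, and gives a formula for the isomorphism.
\end{abstract}

\maketitle

\section{Introduction}
A KMS state of a C$^*$-dynamical system produces a von Neumann algebra whose modular automorphism group
is known in advance. Its flow of weights, the invariant of Connes-Takesaki \cite{CT77}, is harder to see,
because one has to find the center of a crossed product.
For the Araki-Woods factors, Connes-Woods \cite{CW89} recognized this center as the boundary of a random walk.
For the gauge actions on Pimsner's algebras \cite{P97}, the KMS states were classified by Laca-Neshveyev \cite{LN04}
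(see \cite{MS26} for a recent treatment), and the flows of weights were determined by Izumi \cite[Theorem 3.5]{I18}.
To a KMS state of infinite type he attached a Markov operator $P$, and he proved that the tail boundary of $P$ is
the base of the flow, while the Poisson boundary of $P$ is the center of the von Neumann algebra.
The purpose of this note is to give a simpler proof of that theorem in its full generality (Theorem \ref{main}).

The argument in \cite{I18}, which is the only earlier one we know, encodes central elements as semi-finite traces.
It first establishes a duality between $P$ and a net of transfer operators, using induction of traces as in \cite{LN04}.
From a harmonic sequence it then builds functionals on the centralizer by iterated limits and an ultrafilter,
proves that they are traces, and checks that their Radon-Nikodym derivatives assemble into a central element.

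We need none of these steps. We work instead with the canonical shift $\Gamma$ on the relative commutant of
the coefficient algebra $B$. Central elements of the crossed product are the same thing as bounded backward orbits of $\Gamma$
(Lemma \ref{center}), and the isomorphism is the conditional expectation $E_B$ applied to each term of an orbit.
The key observation is a one-line consequence of the KMS condition:
the kernel of $E_B$ is stable under $x\mapsto S_\xi xS_\eta^*$ (Lemma \ref{kernel}).
This shows both that $E_B$ sends orbits to harmonic sequences and that it does so injectively.
Surjectivity then comes from the Pythagorean theorem.

The shift is taken from Doplicher-Pinzari-Zuccante \cite{DPZ98}.
Lifting harmonic elements by a martingale limit is a classical device for Markov chains (see \cite{Kai92}),
and our use of it is modeled on Arveson's description of boundaries through dilations
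(\cite{A07}, \cite[Appendix]{I12}), although no result on dilations is required.
The shape of the central elements in Lemma \ref{center} already occurs at the end of Izumi's proof,
and our injectivity argument is the counterpart of his uniqueness argument for traces.

\section{KMS states of infinite type}
Our setting and notation are those of \cite{I18}.
Let $E$ be a right Hilbert module over a C$^*$-algebra $A$, with a left action $\Phi:A\to\cL(E)$.
No fullness, injectivity or non-degeneracy is assumed.
The Cuntz-Toeplitz algebra $\cT_E$ is universally generated by a representation $\Pi$ of $A$ and elements
$T_\xi$, $\xi\in E$, subject to $\Pi(a)T_\xi=T_{\Phi(a)\xi}$ and $T_\xi^*T_\eta=\Pi(\inpr{\xi}{\eta}_A)$.
The gauge action $\gamma$ fixes $\Pi(A)$ pointwise and satisfies $\gamma_t(T_\xi)=e^{it}T_\xi$.
As in \cite{I18}, we fix a family $\Lambda$ in $E$ such that the finite partial sums of the rank one operators
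$\theta_{\xi,\xi}$, $\xi\in\Lambda$, form an approximate unit of $\cK(E)$ (but see Remark \ref{frame}).

\begin{definition}
Let $\beta\in\R\setminus\{0\}$. A $\beta$-KMS state $\omega$ for $\gamma$ is of \emph{infinite type} if
$\sum_{\xi\in\Lambda}\omega(T_\xi T_\xi^*)=1$.
\end{definition}

Fix such a state, with GNS triple $(\pi_\omega,H_\omega,\Omega_\omega)$, and put
$$S_\xi=\pi_\omega(T_\xi),\quad \pi=\pi_\omega\circ\Pi,\quad M=\pi_\omega(\cT_E)'',\quad B=\pi(A)''.$$
By the general theory of KMS states \cite[Section 5.3]{BR97}, the vector state $\varphi$ of $\Omega_\omega$ is faithful on $M$,
and its modular automorphism $\sigma_t$ extends $\gamma_{-\beta t}$.
Thus $\sigma_t(S_\xi)=e^{-i\beta t}S_\xi$, and $B$ lies in the fixed point algebra $M_\varphi$ of $\sigma$.
The KMS condition gives
\begin{equation}\label{KMS}
\varphi(xS_\eta^*)=e^{-\beta}\varphi(S_\eta^*x),\quad x\in M,\ \eta\in E.
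\end{equation}
The partial sums of $\sum_{\xi\in\Lambda}S_\xi S_\xi^*$ increase to a contraction on which the faithful state $\varphi$
takes the value 1. Hence, in the strong operator topology,
\begin{equation}\label{unit}
\sum_{\xi\in\Lambda}S_\xi S_\xi^*=1.
\end{equation}

For $\xi=(\xi_1,\ldots,\xi_k)\in E^k$ write $S_\xi=S_{\xi_1}\cdots S_{\xi_k}$, the empty product being 1.
The defining relations reduce every word in the generators to a \emph{monomial}
$$S_\xi bS_\eta^*,\quad \xi\in E^k,\ \eta\in E^l,\ b\in B,\ k,l\geq0,$$
so the monomials span a $\sigma$-weakly dense subspace of $M$.
Since $\pi(A)+\C1$ is $\sigma$-weakly dense in $B$, the relations also give $S_\eta^*BS_\xi\subset B$ for $\xi,\eta\in E$.

We write $\fZ(N)$ for the center of $N$.
By Takesaki's theorem \cite{T72}, each $\sigma$-invariant von Neumann subalgebra $N\subset M$ is the range of a unique
$\varphi$-preserving normal conditional expectation $E_N$. We use this for $B$ and $\fZ(B)$.

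\section{The reduced flow of weights}
The group $\sigma$ has period $T=2\pi/|\beta|$.
Let $\tM=M\rtimes_\sigma\R/T\Z$, with implementing unitaries $\lambda(t)$, and let $\theta$ be the dual automorphism,
which fixes $M$ pointwise and sends $\lambda(t)$ to $e^{-i|\beta|t}\lambda(t)$.
The pair $(\fZ(\tM),\theta)$ is the \emph{reduced flow of weights};
its suspension with constant height $|\beta|$ is the flow of weights of $M$.
Write $\lambda(t)=\sum_{n\in\Z}e^{in\beta t}e_n$ with orthogonal projections $e_n$ of sum 1, and let $\epsilon=\beta/|\beta|$.
The $e_n$ commute with $M_\varphi$, and comparison of Fourier coefficients gives
\begin{equation}\label{en}
e_nS_\xi=S_\xi e_{n+1}\quad(\xi\in E),\qquad \theta(e_n)=e_{n+\epsilon}.
\end{equation}

By (\ref{unit}), the strongly convergent sum
$$\Gamma(x)=\sum_{\xi\in\Lambda}S_\xi xS_\xi^*$$
defines a unital normal completely positive map on $M$. Izumi's Markov operator is
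$$P:\fZ(B)\to\fZ(B),\quad P(f)=E_{\fZ(B)}(\Gamma(f)).$$

\begin{definition}
A \emph{harmonic sequence} is a bounded sequence $f=(f_n)_{n\in\Z}$ in $\fZ(B)$ with $P(f_{n+1})=f_n$ for all $n$.
The algebra $L^\infty(\Omega,\nu)$ of the \emph{tail boundary} of $P$ is the space of harmonic sequences,
with the termwise involution and the product
\begin{equation}\label{product}
(f\cdot f')_n=\slim_{k\to\infty}P^k(f_{n+k}f'_{n+k}).
\end{equation}
The \emph{time translation} is $\Sigma(f)_n=f_{n-1}$.
The fixed point algebra $L^\infty(\Omega,\nu)^\Sigma$ consists of the constant harmonic sequences, that is, of
the fixed points of $P$. It is the algebra $L^\infty(\overline{\Omega},\overline{\nu})$ of the \emph{Poisson boundary}.
\end{definition}

It is well known that the limit (\ref{product}) exists and defines an abelian von Neumann algebra.
We need not assume this, as it will come out of the proof.

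\begin{theorem}[Izumi]\label{main}
There is a $*$-isomorphism $\rho:\fZ(\tM)\to L^\infty(\Omega,\nu)$ such that $\rho\circ\theta=\Sigma\circ\rho$ if $\beta>0$,
and $\rho\circ\theta=\Sigma^{-1}\circ\rho$ if $\beta<0$.
It maps $\fZ(M)$ onto $L^\infty(\overline{\Omega},\overline{\nu})=L^\infty(\Omega,\nu)^\Sigma$.
\end{theorem}

The proof takes place in the relative commutant $C=B'\cap M_\varphi$, which contains $\fZ(B)$.
We begin with the basic property of the canonical shift (cf.\ \cite{DPZ98}).

\begin{lemma}\label{shift}
For $x\in C$, the element $\Gamma(x)$ is the only $y\in M$ with $yS_\eta=S_\eta x$ for all $\eta\in E$.
The map $\Gamma$ restricts to a $*$-endomorphism of $C$.
\end{lemma}

\begin{proof}
As $x$ commutes with $S_\xi^*S_\eta\in B$, we have
$\Gamma(x)S_\eta=\sum_{\xi\in\Lambda}S_\xi S_\xi^*S_\eta x=S_\eta x$.
By (\ref{unit}), any $y\in M$ is determined by the products $yS_\eta$. This proves the first assertion.
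For $x,x'\in C$ and $a\in A$, the equalities
$$\Gamma(x)\Gamma(x')S_\eta=S_\eta xx',\qquad
\Gamma(x)\pi(a)S_\eta=S_{\Phi(a)\eta}x=\pi(a)\Gamma(x)S_\eta$$
now show that $\Gamma(x)\Gamma(x')=\Gamma(xx')$ and $\Gamma(x)\in B'$.
Finally $\Gamma$ commutes with $\sigma$, so $\Gamma(x)\in M_\varphi$.
\end{proof}

Consequently the bounded backward orbits of $\Gamma$ form a $*$-algebra
$$D=\{(g_n)\in\ell^\infty(\Z,C);\ \Gamma(g_{n+1})=g_n\ \text{for all }n\}$$
under the termwise operations.

\begin{lemma}\label{center}
The map $(g_n)\mapsto\sum_ng_ne_n$ is a $*$-isomorphism of $D$ onto $\fZ(\tM)$.
\end{lemma}

\begin{proof}
If $x\in M$ and $xe_n=0$ for one $n$, then applying powers of $\theta$ gives $xe_m=0$ for all $m$, and so $x=0$.
In particular $x\mapsto xe_n$ is an isomorphism of $M_\varphi$ onto the von Neumann algebra $M_\varphi e_n$.
For $x\in M$, averaging $e_nxe_n=e_n\sigma_t(x)e_n$ over a period shows that $e_nxe_n\in M_\varphi e_n$.
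Since the elements $x\lambda(t)$ span a $\sigma$-weakly dense subspace of $\tM$, we get $e_n\tM e_n=M_\varphi e_n$.
Therefore $(g_n)\mapsto z=\sum_ng_ne_n$ is a $*$-isomorphism of $\ell^\infty(\Z,M_\varphi)$ onto
the relative commutant of $\{\lambda(t)\}_t$ in $\tM$.

By (\ref{en}), for $b\in B$ and $\xi\in E$,
$$[z,b]e_n=[g_n,b]e_n,\qquad [z,S_\xi]e_{n+1}=(g_nS_\xi-S_\xi g_{n+1})e_{n+1}.$$
By Lemma \ref{shift}, then, $z$ commutes with $B$ and all the $S_\xi$ exactly when $(g_n)\in D$.
In that case $(g_n^*)\in D$ as well, so $z$ also commutes with the $S_\xi^*$ and is central.
\end{proof}

Next we compare $\Gamma$ with $P$. Let
$$K=\ker E_B=\{x\in M;\ \varphi(bx)=0\ \text{for all }b\in B\}.$$
This is a $\sigma$-weakly closed $B$-bimodule on which $\varphi$ vanishes.

\begin{lemma}\label{kernel}
We have $S_\xi KS_\eta^*\subset K$ for all $\xi,\eta\in E$. Moreover $E_B(C)\subset\fZ(B)$, and
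\begin{equation}\label{intertwine}
E_B(\Gamma(x))=P(E_B(x)),\quad x\in C.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in K$ and $b\in B$, Eq.(\ref{KMS}) and $S_\eta^*bS_\xi\in B$ give
$$\varphi(bS_\xi xS_\eta^*)=e^{-\beta}\varphi(S_\eta^*bS_\xi x)=0.$$
This is the first assertion, and it implies $\Gamma(K)\subset K$, that is, $E_B\circ\Gamma=E_B\circ\Gamma\circ E_B$.
Being a $B$-bimodule map, $E_B$ sends $C$ into $\fZ(B)$, and so it agrees with $E_{\fZ(B)}=E_{\fZ(B)}\circ E_B$ on $C$.
As $\Gamma(\fZ(B))\subset C$, we have $E_B\circ\Gamma=P$ on $\fZ(B)$, and (\ref{intertwine}) follows.
\end{proof}

\begin{lemma}\label{lift}
The map $(g_n)\mapsto(E_B(g_n))$ is a $*$-isomorphism of $D$ onto $L^\infty(\Omega,\nu)$.
\end{lemma}

\begin{proof}
The map is linear and $*$-preserving, and its values are harmonic sequences by (\ref{intertwine}).

\emph{Injectivity.} Let $(g_n)\in D$ with all $g_n\in K$, and let $y=S_\xi bS_\eta^*$ be a monomial,
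$\xi\in E^k$, $\eta\in E^l$.
If $k\neq l$, then $\varphi(g_ny)=0$ because $\varphi$ and $g_n$ are $\sigma$-invariant.
If $k=l$, then $g_ny=S_\xi g_{n+k}bS_\eta^*\in K$ by Lemmas \ref{shift} and \ref{kernel}, and again $\varphi(g_ny)=0$.
By density $\varphi(g_ng_n^*)=0$, so $g_n=0$.

\emph{Surjectivity.} Given a harmonic sequence $f$, put $g_{n,k}=\Gamma^k(f_{n+k})\in C$ for $k\geq0$.
These elements are uniformly bounded, and $E_B(g_{n,k})=P^k(f_{n+k})=f_n$ by (\ref{intertwine}).
For $l\geq k$, the element
$$E_B(g_{n,k}^*g_{n,l})=E_B\big(\Gamma^k(f_{n+k}^*\,g_{n+k,l-k})\big)=P^k(f_{n+k}^*f_{n+k})$$
does not depend on $l$. Applying $\varphi$, we see that the vectors $v_k=g_{n,k}\Omega_\omega$ satisfy $v_l-v_k\perp v_k$, whence
$$\|v_l-v_k\|^2=\|v_l\|^2-\|v_k\|^2.$$
The bounded sequence $\|v_k\|$ thus increases, and $(v_k)$ is Cauchy.
Since $\Omega_\omega$ is separating for $M$, the bounded sequence $(g_{n,k})_k$ converges strongly to some $g_n\in C$.
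Letting $k\to\infty$ in $\Gamma(g_{n+1,k})=g_{n,k+1}$ and $E_B(g_{n,k})=f_n$, we obtain $(g_n)\in D$ and $E_B(g_n)=f_n$.

\emph{Multiplicativity.} If $g'_{n,k}$ and $g'_n$ come in the same way from a harmonic sequence $f'$, then
$$P^k(f_{n+k}f'_{n+k})=E_B(g_{n,k}g'_{n,k})\longrightarrow E_B(g_ng'_n)$$
strongly. So the product (\ref{product}) exists and is the image of $(g_ng'_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{center} and \ref{lift}, $\rho(\sum_ng_ne_n)=(E_B(g_n))_n$ defines a $*$-isomorphism of $\fZ(\tM)$ onto
$L^\infty(\Omega,\nu)$.
By (\ref{en}) we have $\theta(\sum_ng_ne_n)=\sum_ng_{n-\epsilon}e_n$, so $\rho\circ\theta=\Sigma^\epsilon\circ\rho$.
A $\theta$-fixed element of $\fZ(\tM)$ has constant coefficients $g_n$, and hence lies in $\fZ(M)$.
Conversely $\fZ(M)\subset\fZ(\tM)^\theta$, because a modular group fixes the center pointwise.
Thus $\rho(\fZ(M))=L^\infty(\Omega,\nu)^\Sigma$.
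\end{proof}

The proof also exhibits the central element belonging to a harmonic sequence:
\begin{equation}\label{inverse}
\rho^{-1}(f)=\sum_{n\in\Z}\Big(\slim_{k\to\infty}\Gamma^k(f_{n+k})\Big)e_n.
\end{equation}
On $\fZ(M)$ the isomorphism is simply $E_B$, with inverse $f\mapsto\slim_k\Gamma^k(f)$.

\begin{remark}\label{frame}
A family $\Lambda$ exists when $E$ is countably generated, but not for every Hilbert module \cite{L10}.
Nothing is lost in the remaining cases.
The algebra $\cK(E)$ always has an approximate unit of positive contractions $\sum_{\xi\in F_j}\theta_{\xi,\xi}$ with
finite families $F_j$, and one reads $\sum_{\xi\in\Lambda}$ as $\lim_j\sum_{\xi\in F_j}$.
Then (\ref{unit}) says that the ranges of the $S_\eta$ span a dense subspace.
For $x\in C$ the sums $\sum_{\xi\in F_j}S_\xi xS_\xi^*$ have norm at most $\|x\|$, and they converge on these ranges
by the first computation in Lemma \ref{shift}.
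So they converge strongly to an element $\Gamma(x)$ with $\Gamma(x)S_\eta=S_\eta x$, and this relation shows that $\Gamma$ is normal on $C$.
Since $\Gamma$ is needed only on $C$, the proof goes through.
\end{remark}

\section{An example}
We illustrate (\ref{inverse}) with the construction by which type III$_0$ factors are obtained in \cite[Section 4]{I18}.

\begin{example}
Let $\fT$ be a homeomorphism of a compact Hausdorff space $X$, let $A=C(X)$, and let $E=A^{\oplus d}$, $d\geq2$, with
$\Phi(a)$ the multiplication by $a\circ\fT$.
Let $\omega$ be a $\log d$-KMS state of infinite type, and let $\mu$ be the measure given by $\omega\circ\Pi$.
The standard basis of $E$ gives isometries $S_1,\ldots,S_d$ with $\pi(a)S_j=S_j\pi(a\circ\fT)$.
By (\ref{KMS}) and (\ref{unit}) the measure $\mu$ is $\fT$-invariant, and by Lemma \ref{shift}
we have $\Gamma(f)=f\circ\fT^{-1}=P(f)$ on $B=L^\infty(X,\mu)$.
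The harmonic sequences are $(f\circ\fT^n)_n$, and the sequences under the limit in (\ref{inverse}) are constant. Hence
$$\fZ(\tM)=\Big\{\sum_{n\in\Z}(f\circ\fT^n)e_n;\ f\in L^\infty(X,\mu)\Big\},$$
and $\theta$ acts by $f\mapsto f\circ\fT^{-1}$. The reduced flow of weights is therefore $(X,\mu,\fT)$.
\end{example}

\end{document}
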